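\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\join}{\lor}
\newcommand{\meet}{\land}
\newcommand{\mc}{\mathcal}

\title{Transversal Lattices via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin proved that if the lattice of cyclic flats of a matroid is
  MI-orderable, then every minor of the matroid is transversal.  We
  give a short proof that writes down a presentation of each minor and
  checks it with Hall's theorem.  The proof needs only that each
  element of the lattice has at most two covers.  Bonin showed that
  this condition is necessary for a lattice to force transversality
  and asked whether it is sufficient, so the proof also answers that
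  question.  We give a shorter proof of necessity as well.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cyclic flats} of a matroid $M$ are its flats that are unions
of circuits; they form a lattice $\mc{Z}(M)$.  A lattice $L$ is a
\emph{Tr-lattice} if $\mc{Z}(M)\cong L$ forces $M$ to be transversal.
(Matroids and lattices are finite throughout.)  The first examples are
due to Acketa (see~\cite[Section~5]{trl}), and Bonin and de
Mier~\cite{cyclic} showed that every lattice of width at most two is
an example.  Bonin~\cite{trl} then introduced the larger class of
MI-orderable lattices.  His main theorem, restated below as
Theorem~\ref{thm:main}, says that MI-orderable antichains of cyclic
flats satisfy the Mason--Ingleton inequality, and that all minors of
$M$ are transversal when $\mc{Z}(M)$ is MI-orderable.  He also showed
that no element of a Tr-lattice has three covers.

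The proof in~\cite{trl} that the minors are transversal, which is the
only one we know of, has three stages.  Two lemmas establish rank
inequalities for antichains, two more carry these through
single-element minors, and the Mason--Ingleton characterization of
transversal matroids then gives the conclusion.  We replace all three
stages by one application of semimodularity and one of Hall's theorem.
The argument assumes only that no cyclic flat has three covers.  It
therefore characterizes Tr-lattices and answers Problems~1 and~5
of~\cite[Section~6]{trl}, for which we know of no earlier solution.
The closest antecedent of the method is the function $\beta$ of Bonin,
Kung, and de Mier~\cite{bkm}, which is dual to Mason's function
$\alpha$~\cite{mason}; the connection is described before the proof.

After the background in Section~\ref{sec:background},
Section~\ref{sec:sufficient} proves both parts of Bonin's theorem.
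The remaining sections are supplementary.
Section~\ref{sec:necessary} gives a short proof that the condition on
covers is necessary, Section~\ref{sec:examples} treats constructions
of Tr-lattices, and Section~\ref{sec:problems} notes two problems that
our results leave open.

\section{Background}\label{sec:background}

For basic matroid theory, see~\cite{ox}.  The symbols $E$, $r$, and
$\cl$ denote the ground set, rank function, and closure operator of
$M$.  The lattice $\mc{Z}(M)$ is ordered by inclusion.  Its least
element is $\cl(\emptyset)$, its join is $A\join B=\cl(A\cup B)$, and
its meet satisfies $A\meet B\subseteq A\cap B$.  The closure of a
circuit is a cyclic flat.  Every circuit of a contraction $M/C$ has
the form $D-C$ for a circuit $D$ of $M$.  In a lattice, the
\emph{covers} of $x$ are the minimal elements of $\{y:y>x\}$, and an
\emph{antichain} is a set of pairwise incomparable elements.

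A \emph{set system} $\mc{P}$ is a finite family of sets, with repeated
members counted separately.  A set is a \emph{partial transversal} of
$\mc{P}$ if its elements can be matched to distinct members of
$\mc{P}$ that contain them.  If the partial transversals of $\mc{P}$
are the independent sets of $M$, then $M$ is \emph{transversal} and
$\mc{P}$ is a \emph{presentation} of it.  Removing a set of elements
from every member of a presentation gives a presentation of the
corresponding deletion.  We use Hall's theorem~\cite{hall} in the
following form.

\begin{prop}\label{prop:hall}
  A finite set $I$ is a partial transversal of $\mc{P}$ if and only if
  every subset $X$ of $I$ meets at least $|X|$ members of $\mc{P}$.
\end{prop}

The \emph{Mason--Ingleton inequality} for a nonempty set $\mc{A}$ of
cyclic flats is
\begin{equation}\tag{MI}
  r\Bigl(\bigcap\mc{A}\Bigr)\leq
  \sum_{\mc{F}\subseteq\mc{A}}(-1)^{|\mc{F}|+1}\,
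  r\Bigl(\bigcup\mc{F}\Bigr).
\end{equation}
The next two results are needed only in Section~\ref{sec:necessary}.
The first is one direction of the Mason--Ingleton characterization
(see~\cite{ingleton} or~\cite[Theorem~1.1]{bkm}).  The second is due
to Sims~\cite{sims}; we use the form recorded
in~\cite[Proposition~2.1]{trl}.  A function $\rho$ on a lattice is
\emph{semimodular} if
$\rho(y\join z)+\rho(y\meet z)\leq\rho(y)+\rho(z)$ for all $y$ and
$z$.

\begin{prop}\label{prop:mi}
  In a transversal matroid, \emph{(MI)} holds for every nonempty set
  of cyclic flats.
\end{prop}

\begin{prop}\label{prop:sims}
  If $\rho$ is a strictly increasing, semimodular, integer-valued
  function on a lattice $L$ and $\rho(\hat{0})=0$, then some matroid
  $M$ admits an isomorphism $\phi:L\to\mc{Z}(M)$ with
  $r(\phi(y))=\rho(y)$ for all $y\in L$.
\end{prop}

\section{A sufficient condition for all minors to be
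  transversal}\label{sec:sufficient}

We will obtain the assertion about minors in Bonin's theorem from the
following stronger result.

\begin{thm}\label{thm:two}
  If each element of $\mc{Z}(M)$ has at most two covers, then every
  minor of $M$, including $M$ itself, is transversal.
\end{thm}

The next definition and theorem are Definition~3.3 and Theorem~3.4
of~\cite{trl}.

\begin{dfn}\label{def:mi}
  A nonempty antichain in a lattice is \emph{MI-orderable} if its
  elements can be listed as $a_1,\ldots,a_t$ with
  \begin{itemize}
  \item[(a)] $a_i\join a_{i+1}\join\cdots\join a_k=a_i\join a_k$ for
    $1\leq i<k\leq t$, and
  \item[(b)] $(a_1\meet\cdots\meet a_k)\join a_{k+1}=a_k\join a_{k+1}$
    for $1<k<t$.
  \end{itemize}
  The lattice is \emph{MI-orderable} if all its nonempty antichains
  are.
\end{dfn}

\begin{thm}[Bonin]\label{thm:main}
  The following hold for every matroid $M$.
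  \begin{enumerate}
  \item[(i)] Inequality \emph{(MI)} holds for every MI-orderable
    antichain in $\mc{Z}(M)$.
  \item[(ii)] When $\mc{Z}(M)$ is MI-orderable, every minor of $M$,
    including $M$ itself, is transversal.
  \end{enumerate}
\end{thm}

For each $X\subseteq E$, define integers $\beta_X(F)$, for
$F\in\mc{Z}(M)$, recursively from the top of the lattice downward, by
\begin{equation}\label{eq:def}
  \sum_{G\in\mc{Z}(M)\,:\,G\supseteq F}\beta_X(G)=r(M)-r(X\cup F).
\end{equation}
The case $F=\cl(\emptyset)$ reads
\begin{equation}\label{eq:total}
  \sum_{G\in\mc{Z}(M)}\beta_X(G)=r(M)-r(X).
\end{equation}
The recursion for $\beta_X(F)$ involves $X$ only through the ranks
$r(X\cup G)$ with $G\supseteq F$.  Hence, for any $C\subseteq E$,
\begin{equation}\label{eq:same}
  \beta_C(F)=\beta_{C\cup X}(F)
  \quad\text{whenever } X\subseteq\cl(C\cup F).
\end{equation}

On cyclic flats, $\beta_\emptyset$ is the function $\beta$
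of~\cite{bkm}.  The idea of using its values as multiplicities in a
presentation, checked by means of circuits and Hall's theorem, appears
in the proof of~\cite[Theorem~3.2]{bkm}.  There Hall's condition comes
from the inequalities~(MI).  The new step here is to let $X$ vary
while keeping the lattice fixed: Hall's condition then comes from
equation~(\ref{eq:same}) and the following lemma.

\begin{lemma}\label{lem:pos}
  If $F$ has at most two covers in $\mc{Z}(M)$, then
  $\beta_X(F)\geq0$ for all $X\subseteq E$.
\end{lemma}

\begin{proof}
  If $F$ has no cover, then $\beta_X(F)=r(M)-r(X\cup F)\geq 0$.
  Otherwise let $A$ and $B$ be its covers, with $A=B$ if there is just
  one.  A cyclic flat properly contains $F$ exactly when it contains
  $A$ or $B$, and it contains both exactly when it contains
  $A\join B$.  Equation~(\ref{eq:def}) for $F$, $A$, $B$, and
  $A\join B$ therefore gives
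  $$\beta_X(F)=r(X\cup A)+r(X\cup B)-r(X\cup A\cup B)-r(X\cup F).$$
  This is nonnegative by semimodularity, since
  $X\cup F\subseteq(X\cup A)\cap(X\cup B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Deletion preserves transversality, so it suffices to present each
  contraction $M/C$, where $C$ may be empty.  By Lemma~\ref{lem:pos},
  we can form the set system $\mc{P}$ that has
  $$\beta_C(F)\ \text{ copies of }\ E-\cl(C\cup F)\ \text{ for each }
  F\in\mc{Z}(M).$$
  By equation~(\ref{eq:total}), $\mc{P}$ has $r(M)-r(C)$ members.

  Let $X\subseteq E-C$.  By equation~(\ref{eq:same}),
  Lemma~\ref{lem:pos}, and equation~(\ref{eq:total}), the number of
  members of $\mc{P}$ that are disjoint from $X$ is
  $$\sum_{F\,:\,X\subseteq\cl(C\cup F)}\beta_C(F)
  \ \leq\ \sum_{F\in\mc{Z}(M)}\beta_{C\cup X}(F)\ =\ r(M)-r(C\cup X).$$
  So $X$ meets at least $r(C\cup X)-r(C)=r_{M/C}(X)$ members.  By
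  Hall's theorem, every independent set of $M/C$ is a partial
  transversal of $\mc{P}$.

  Now let $X$ be a circuit of $M/C$.  Write $X=D-C$ with $D$ a circuit
  of $M$.  The members of $\mc{P}$ that are indexed by cyclic flats
  containing the cyclic flat $\cl(D)$ are disjoint from $X$.  By
  equation~(\ref{eq:def}), there are
  $r(M)-r(C\cup D)=r(M)-r(C\cup X)$ of them.  So $X$ meets at most
  $r_{M/C}(X)=|X|-1$ members.  Thus no dependent set of $M/C$ is a
  partial transversal, and $\mc{P}$ is a presentation of $M/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  As observed in~\cite[Section~4]{trl}, three distinct covers of one
  element violate condition~(b) in any order $a_1,a_2,a_3$, because
  $(a_1\meet a_2)\join a_3=a_3<a_2\join a_3$.  Hence
  Theorem~\ref{thm:two} applies.
\end{proof}

Part~(i) concerns a single antichain in an arbitrary lattice of cyclic
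flats, and it was not needed for part~(ii).  Its proof below condenses
the semimodularity and cancellation arguments
of~\cite[Lemmas~3.6 and~3.7]{trl} into one step, and makes no use of
condition~(a).

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  List the antichain as $A_1,\ldots,A_t$ so that condition~(b) holds.
  Put $I_k=A_1\cap\cdots\cap A_k$ and let $s_k$ be the right side
  of~(MI) for $\{A_1,\ldots,A_k\}$.  For $1\leq k<t$,
  $$s_{k+1}-s_k=\sum_{\mc{F}\subseteq\{A_1,\ldots,A_k\}}
  (-1)^{|\mc{F}|}\,r\Bigl(A_{k+1}\cup\bigcup\mc{F}\Bigr).$$
  Condition~(b), which is trivially true for $k=1$ as well, gives
  $A_k\subseteq\cl(A_{k+1}\cup I_k)$.  If $\mc{F}$ contains some $A_i$
  with $i<k$, then, since $I_k\subseteq A_i$, inserting or removing
  $A_k$ changes the sign of the term but not the rank.  These terms
  cancel, leaving those for $\emptyset$ and $\{A_k\}$.  Thus, by
  semimodularity,
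  \begin{align*}
    s_{k+1}-s_k&=r(A_{k+1})-r(A_{k+1}\cup A_k)\\
    &=r(A_{k+1})-r(A_{k+1}\cup I_k)\ \geq\ r(I_{k+1})-r(I_k).
  \end{align*}
  Since $s_1=r(I_1)$, summing over $k$ gives $s_t\geq r(I_t)$, which
  is~(MI).
\end{proof}

\section{Necessity of the condition for Tr-lattices}\label{sec:necessary}

The following result is~\cite[Theorem~4.1]{trl}.  We keep Bonin's plan
of modifying the function $y\mapsto|\{z:z\not\geq y\}|$ and applying
Proposition~\ref{prop:sims}.  He subtracts a constant, chosen by an
extremal argument, on part of the lattice.  We instead add a large
multiple of a second semimodular function, which leaves less to check.

\begin{thm}[Bonin]\label{thm:cover}
  A lattice in which some element has three or more covers is not a
  Tr-lattice.
\end{thm}

\begin{proof}
  Let $a,b,c$ be distinct covers of $x$ in $L$.  Let $f(y)$ be $0$ if
  $x\join y=x$, be $1$ if $x\join y$ covers $x$, and be $2$ otherwise.
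  This function is weakly increasing.  We claim that
  $$f(y\join z)+f(y\meet z)\leq f(y)+f(z).$$
  Replacing $y$ and $z$ by $x\join y$ and $x\join z$ cannot decrease
  $f(y\meet z)$ and fixes the other terms, so assume $y,z\geq x$.  The
  claim is clear if $y$ and $z$ are comparable or if $f(y)=f(z)=2$.
  Otherwise neither equals $x$ and one covers $x$, so $y\meet z=x$.
  The left side is then at most $2$ and the right side is at least
  $2$.

  Let $S_y=\{z\in L:z\not\geq y\}$.  These sets increase strictly with
  $y$, and they satisfy $S_{\hat{0}}=\emptyset$,
  $S_{y\join z}=S_y\cup S_z$, and $S_{y\meet z}\subseteq S_y\cap S_z$.
  Hence Proposition~\ref{prop:sims} applies to
  $$\rho(y)=|S_y|+|L|\,f(y)$$
  and yields a matroid $M$ with $\mc{Z}(M)\cong L$.  By
  inclusion-exclusion, the right side of~(MI) for the cyclic flats
  that correspond to $a,b,c$ is
  $$|S_a\cap S_b\cap S_c|+|L|\,(3-6+2).$$
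  This is negative since $a\notin S_a$.  By Proposition~\ref{prop:mi},
  $M$ is not transversal.
\end{proof}

Together, Theorems~\ref{thm:two} and~\ref{thm:cover} give affirmative
answers to Problems~1 and~5 of~\cite{trl}.

\begin{cor}\label{cor:char}
  For a lattice $L$, the following are equivalent:
  \begin{enumerate}
  \item[(i)] $L$ is a Tr-lattice;
  \item[(ii)] each element of $L$ has at most two covers;
  \item[(iii)] if $\mc{Z}(M)\cong L$, then every minor of $M$ is
    transversal.
  \end{enumerate}
\end{cor}

\section{An example and two constructions}\label{sec:examples}

To illustrate the presentations in Section~\ref{sec:sufficient}, let
$M$ be the rank-$3$ matroid on $E=\{1,\ldots,6\}$ whose nonspanning
circuits are $A=\{1,2,3\}$ and $B=\{4,5,6\}$.  On the cyclic flats
$\emptyset,A,B,E$, the function $\beta_\emptyset$ takes the values
$1,1,1,0$, and $\beta_{\{1\}}$ takes the values $1,1,0,0$.  We obtain
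the presentation $(E,B,A)$ of $M$ and the presentation $(E-\{1\},B)$
of $M/1$.

Corollary~\ref{cor:char} reduces questions about constructions of
Tr-lattices to counting covers.  The next result answers parts~(d)
and~(e) of Problem~1 in~\cite{trl}.

\begin{cor}
  Let $K$ be a subset of a Tr-lattice $L$ that is closed under meets
  and has a greatest element.  With the induced order, $K$ is a
  Tr-lattice.  This applies to every sublattice of $L$, and to
  $I\cup\{\hat{1}\}$ for every order ideal $I$ of $L$.
\end{cor}

\begin{proof}
  The set $K$ is a lattice with the same meets as $L$.  Suppose that
  $x$ has three covers in $K$.  Any two of them have meet $x$.
  However, $x$ has at most two covers in $L$, so one of these is a
  lower bound for two of the three, a contradiction.
\end{proof}

The \emph{lexicographic sum} of lattices $L_x$, indexed by the
elements $x$ of a lattice $L$, consists of the pairs $(x,a)$ with
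$a\in L_x$, ordered lexicographically.  The next result
extends~\cite[Theorem~5.5]{trl}, in which $L$ has width at most two.

\begin{cor}
  The lexicographic sum is a Tr-lattice if and only if $L$ and all the
  lattices $L_x$ are Tr-lattices.
\end{cor}

\begin{proof}
  If $a$ is the greatest element of $L_x$, then the covers of $(x,a)$
  are the pairs $(y,\hat{0})$ with $y$ a cover of $x$.  Otherwise they
  are the pairs $(x,b)$ with $b$ a cover of $a$.  Now apply
  Corollary~\ref{cor:char}.
\end{proof}

\section{Open problems}\label{sec:problems}

Our results do not settle the following two problems.
\begin{enumerate}
\item Is the order dimension bounded on the class of lattices in which
  each element has at most two covers?  By Corollary~\ref{cor:char},
  this is a purely order-theoretic form of Bonin's question about the
  dimensions of Tr-lattices~\cite[Problem~2]{trl}.
\item Which matroids have only transversal minors?  (See~\cite{toft}
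  for recent work.)  The hypothesis of Theorem~\ref{thm:two} is not
  necessary for an individual matroid, as
  $U_{1,2}\oplus U_{1,2}\oplus U_{1,2}$ shows.
\end{enumerate}

\end{document}
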